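\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\N}{{\mathbf Z}_{\geq 0}}

\numberwithin{equation}{section}

\begin{document}

\title[Diophantine models and Mazur's conjecture]{Ratios of Differences: \\
A Remark on Diophantine Models and Mazur's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cornelissen and Zahidi proved that Mazur's conjecture on the real topology of
rational points excludes a \emph{diophantine model} of ${\mathbf Z}$ in
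${\mathbf Q}$. We give a simpler proof, in which the topology of the model is
never examined. Among $N+1$ distinct rational numbers, the largest difference
is at least $N$ times the smallest positive one. With the theorem of Davis,
Matijasevich, Putnam and Robinson, this turns any diophantine model into a
diophantine sequence tending to infinity, to which Mazur's argument for
${\mathbf Z}$ applies unchanged. The method also works at non-archimedean
places.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A set defined by polynomial equations and existential quantifiers can
be studied in two ways: one can ask which algorithms produce it, or what it
looks like in a completion of the ground field. This note concerns the passage
from the first kind of information to the second.

\begin{definition}
Let $K$ be a field. A subset of $K^m$ is \emph{diophantine} if it is a
coordinate projection of the set of $K$-solutions of a finite system of
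polynomial equations over $K$.
\end{definition}

Conjunctions and existential quantifications of diophantine conditions are
again diophantine. Over $\Q$ one can clear denominators and add squares, so a
single equation with integer coefficients always suffices.

A set is \emph{listable} (or recursively enumerable) if some algorithm prints
exactly its elements. A diophantine subset of $\Q^m$ is listable, since one can
try all rational tuples in the defining system. Over the integers there is the
following converse, the only result that we use without proof.

\begin{theorem}[Davis, Matijasevich, Putnam, Robinson \cite{DPR}, \cite{Mat}]
\label{dprm}
For every listable set $A \subseteq \Z^m$ there is a polynomial $F$ with integer
coefficients such that
$A = \{ {\mathbf a} \in \Z^m \ | \ (\exists {\mathbf b} \in \Z^l)\
F({\mathbf a},{\mathbf b})=0 \}$.
\end{theorem}

Mazur observed that his conjecture on the real closure of rational points
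prevents $\Z$ from being diophantine in $\Q$. Cornelissen and Zahidi
(\cite{CZ}, \S 3) showed that it even prevents $\Z$ from having a diophantine
model in $\Q$; for later accounts, see \cite{Poonen}, \cite{Shl} and
\cite{Streng}. They use theorem \ref{dprm} to cut out a subset of the model
whose closure has infinitely many components. To find that subset, they must
first determine where the model accumulates. We avoid this step by passing to
ratios of differences of coordinates. Whatever the model looks like, these
ratios accumulate at a point known in advance, namely infinity.

In the next section we recall the conjecture and Mazur's observation. The third
section proves the theorem of Cornelissen and Zahidi, in a slightly stronger
form, and compares the two arguments. The last section, which is not needed for
that proof, carries the method over to other absolute values.

\section{Mazur's conjecture}

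The conjecture goes back to \cite{Mazur92}. We use the same form as \cite{CZ}.

\begin{conjecture} \label{con} \emph{(Mazur \cite{Mazur98}, Conjecture 3)}
If $V$ is a variety over $\Q$, then the closure of $V(\Q)$ in $V(\R)$ has
finitely many connected components.
\end{conjecture}

Mazur's argument for $\Z$ needs only that $\Z$ is infinite, closed and discrete.

\begin{observation} \label{obs}
Let $r_1,r_2,\dots$ be rational numbers tending to infinity. If the set
$E=\{r_1,r_2,\dots\}$ is diophantine, then conjecture \ref{con} is false.
\end{observation}

\begin{proof}
Write $E=f(V(\Q))$, with $V$ an affine algebraic set and $f$ a coordinate
function. The set $E$ is infinite, closed and discrete in $\R$. Since it is
closed, $f$ maps the closure of $V(\Q)$ onto $E$. Since it is discrete, $f$ is
constant on each component of that closure. So there are infinitely many
components.
\end{proof}

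\begin{remark}
It does not matter whether varieties are required to be irreducible or smooth.
Indeed, $V$ is a finite union of smooth irreducible locally closed affine
subvarieties. On the rational points of one of them $f$ takes infinitely many
values, and the proof applies to that one.
\end{remark}

\begin{remark}
Recent preprints announce that $\Z$ is diophantine in $\Q$, so that conjecture
\ref{con} is false; see Bhargava and Burungale \cite{BB} and the works cited
there. This makes every implication from the conjecture vacuously true, but at
a high price: besides theorem \ref{dprm}, the proof in \cite{BB} uses the
Green--Tao theorem, a rank criterion for congruent number curves and height
bounds for abelian surfaces. We use nothing from these works. What we prove
below is an unconditional construction, which produces a counterexample from
any given model.
\end{remark}

\section{Diophantine models of $\Z$ in $\Q$}

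\begin{definition} \label{model}
A \emph{diophantine model} of $(\Z,+,\cdot,0,1)$ in a field $K$ is an injection
$d: \Z \rightarrow K^k$, $n \mapsto d_n$, for some $k \geq 1$, such that the
following three sets are diophantine:
$$ D=\{ d_n \}_{n \in \Z}, \qquad
S=\{ (d_m,d_n,d_{m+n}) \}_{m,n \in \Z}, \qquad
P=\{ (d_m,d_n,d_{mn}) \}_{m,n \in \Z}. $$
For $A \subseteq \Z^m$, we write $d(A) \subseteq D^m$ for the entrywise image
of $A$.
\end{definition}

For $K=\Q$ this is the notion of \cite{CZ}. The next two facts are standard, and
the proof in \cite{CZ} relies on them as well.

\begin{observation} \label{transfer}
Let $d$ be a diophantine model of $\Z$ in $\Q$.

\textup{(a)} The sequence $d_0,d_1,d_2,\dots$ is computable.

\textup{(b)} If $A \subseteq \Z^m$ is listable, then $d(A)$ is diophantine.
\end{observation}

\begin{proof}
(a) The algorithm is given the two rational vectors $d_0$ and $d_1$. Having
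found $d_n$, it lists $S$ until a triple $(d_n,d_1,z)$ appears. Then
$z=d_{n+1}$.

(b) Take $F$ as in theorem \ref{dprm}. Move the negative terms of $F=0$ to the
other side, and name all intermediate sums and products by new variables. This
presents $A$ as a projection of the set of integer solutions of a system of
equations of the forms $u=0$, $u=1$, $u+v=w$ and $uv=w$. Now let the variables
range over $D$, and replace these equations by the diophantine conditions
$u=d_0$, $u=d_1$, $(u,v,w) \in S$ and $(u,v,w) \in P$. The corresponding
projection is $d(A)$.
\end{proof}

We come to the main result. Its last assertion is the theorem of Cornelissen
and Zahidi.

\begin{theorem} \label{main}
If $\Z$ has a diophantine model in $\Q$, then there is a diophantine set
$\{r_1,r_2,\dots\} \subset \Q$ with $r_N \geq N$ for all $N$. In particular,
conjecture \ref{con} implies that $\Z$ has no diophantine model in $\Q$.
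\end{theorem}

\begin{proof}
The vectors $d_0,d_1,\dots$ are distinct, so for some coordinate function $\pi$
the numbers $x_n=\pi(d_n)$, $n \geq 0$, take infinitely many values. Among $N+1$
distinct rational numbers, the largest difference is the sum of $N$ consecutive
gaps, hence at least $N$ times the smallest gap. So for every $N \geq 1$ there
is a quadruple $(a,b,c,e) \in \N^4$ with
\begin{equation} \label{gap}
x_a-x_b \ \geq \ N(x_c-x_e) \ > \ 0 .
\end{equation}
Let $q_N$ be the first such quadruple in a fixed computable enumeration of
$\N^4$, and let $r_N=(x_a-x_b)/(x_c-x_e) \geq N$ be its ratio.

By \ref{transfer}(a), condition (\ref{gap}) can be tested, so
$A=\{q_1,q_2,\dots\}$ is listable. By \ref{transfer}(b), $d(A)$ is diophantine.
Hence so is $\{r_1,r_2,\dots\}$, since it consists of the $r \in \Q$ such that
$$ \big(\exists (u_1,u_2,u_3,u_4) \in d(A)\big) \quad
r \cdot \big(\pi(u_3)-\pi(u_4)\big)=\pi(u_1)-\pi(u_2). $$
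The last assertion follows from observation \ref{obs}.
\end{proof}

\begin{remark}
The proof in \cite{CZ} first treats the case where $D$ is discrete. In the
other case, it uses the finiteness of the number of components to find a piece
of the closure of $D$ that is not a point. It projects that piece to the line
and moves it onto $[0,1]$ by a fractional linear transformation. It then selects
the elements lying over the intervals $[\frac{1}{2j+1},\frac{1}{2j}]$, uses
density to see that these intervals are all met, and applies the conjecture to
the selected set.

All of this is replaced here by inequality (\ref{gap}). There are no cases, the
closure of $D$ does not occur, and the conjecture is used once, in the last
line. The conclusion is also sharper, because the set obtained is closed and
discrete. If $D$ is bounded, no infinite subset of $D$ has that property, so it
is essential that we leave the model. We know of no earlier direct proof that
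dispenses with an analysis of the closure of $D$.
\end{remark}

\begin{remark}
The idea of transporting a listable set into the model by theorem \ref{dprm} is
that of \cite{CZ}. The set of ratios $(x-y)/(z-w)$ formed from a given set is a
familiar object in additive combinatorics. Fornasiero, Hieronymi and Miller
\cite{FHM} use it in a definability argument over $\R$, where they need its
density and derive this from a hypothesis on Minkowski dimension. The passage
from a discrete set to a closed discrete one by first order means occurs in
Hieronymi \cite{Hier}. Our contribution is the remark that mere unboundedness of
the ratios, which holds for every infinite set, suffices for theorem \ref{main}.
\end{remark}

\section{Non-archimedean aspects}

In \cite{Mazur98}, Mazur asked a related question for arbitrary completions of a
number field, and \cite{CZ} considers it over function fields. We follow the
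wording in \cite{PS}, for a single place, and allow reducible varieties.

\begin{question} \label{q}
Let $V$ be a variety over a global field $K$, and $v$ a place of $K$. For
$p \in V(K_v)$, let $W(p)$ be the intersection of the Zariski closures of the
sets $V(K) \cap U$, where $U$ runs through the open neighbourhoods of $p$ in
$V(K_v)$. Are there only finitely many distinct $W(p)$?
\end{question}

The ordering of $\Q$ entered the proof of theorem \ref{main} only through
(\ref{gap}), and local compactness can take its place.

\begin{theorem}
Let $K$ be $\Q$ or $\F_q(t)$, and let $v$ be any place of $K$. If $\Z$ has a
diophantine model in $K$, then $K$ has an infinite diophantine subset that is
closed and discrete in $K_v$, and question \ref{q} has a negative answer for
some $V$.
\end{theorem}

\begin{proof}
The elements of $K$ can be listed and its field operations are computable, so
observation \ref{transfer} holds over $K$ with the same proof. The normalized
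absolute value $|\cdot|_v : K \rightarrow \Q$ is computable too. Choose $\pi$
and $x_n$ as before, so that $X=\{x_n \ | \ n \geq 0\}$ is infinite.

Suppose that all ratios $(x-y)/(z-w)$, with $x,y,z,w \in X$ and $z \neq w$, have
absolute value at most $M$. Fix one non-zero distance $\delta$ between elements
of $X$. Then every non-zero distance in $X$ lies between $\delta/M$ and
$M\delta$. Since closed balls in $K_v$ are compact, $X$ is finite, a
contradiction.

We may therefore replace (\ref{gap}) by the decidable condition
$|x_a-x_b|_v \geq N|x_c-x_e|_v>0$. The proof of theorem \ref{main} now gives a
diophantine set $E=\{r_1,r_2,\dots\}$ with $|r_N|_v \geq N$. This set is
infinite, closed and discrete.

The final step is due to Poonen and Shlapentokh (\cite{PS}, \S 1). Write
$E=f(V(K))$ with $f$ a coordinate function, and choose $p_r \in V(K)$ above each
$r \in E$. Since $E$ is discrete, $p_r$ has a neighbourhood $U$ with
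$V(K) \cap U \subseteq f^{-1}(r)$. Thus $p_r \in W(p_r) \subseteq f^{-1}(r)$, and
the $W(p_r)$ are pairwise distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$},
preprint (2026), arXiv:2611.16130.

\bibitem{CZ}
G.~Cornelissen and K.~Zahidi, \emph{Topology of Diophantine sets: remarks on
Mazur's conjectures}, Hilbert's tenth problem: relations with arithmetic and
algebraic geometry (Ghent, 1999), Contemp. Math., vol.~270, Amer. Math. Soc.,
2000, pp.~253--260; arXiv:math/0006140.

\bibitem{DPR}
M.~Davis, H.~Putnam and J.~Robinson, \emph{The decision problem for exponential
diophantine equations}, Ann. of Math. (2) \textbf{74} (1961), 425--436.

\bibitem{FHM}
A.~Fornasiero, P.~Hieronymi and C.~Miller, \emph{A dichotomy for expansions of
the real field}, Proc. Amer. Math. Soc. \textbf{141} (2013), 697--698;
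arXiv:1105.2946.

\bibitem{Hier}
P.~Hieronymi, \emph{Expansions of subfields of the real field by a discrete
set}, Fund. Math. \textbf{215} (2011), 167--175; arXiv:1012.3508.

\bibitem{Mat}
Yu.~Matijasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad.
Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{Mazur92}
B.~Mazur, \emph{The topology of rational points}, Experiment. Math. \textbf{1}
(1992), 35--45.

\bibitem{Mazur98}
B.~Mazur, \emph{Open problems regarding rational points on curves and
varieties}, Galois representations in arithmetic algebraic geometry (Durham,
1996), London Math. Soc. Lecture Note Ser., vol.~254, Cambridge Univ. Press,
1998, pp.~239--265.

\bibitem{Poonen}
B.~Poonen, \emph{Hilbert's tenth problem over rings of number-theoretic
interest}, notes for the Arizona Winter School, 2003.

\bibitem{PS}
B.~Poonen and A.~Shlapentokh, \emph{Diophantine definability of infinite
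discrete nonarchimedean sets and Diophantine models over large subrings of
number fields}, J. Reine Angew. Math. \textbf{588} (2005), 27--47;
arXiv:math/0408271.

\bibitem{Shl}
A.~Shlapentokh, \emph{Hilbert's tenth problem: Diophantine classes and
extensions to global fields}, New Math. Monogr., vol.~7, Cambridge Univ. Press,
2007.

\bibitem{Streng}
M.~Streng, \emph{Notes on Hilbert's tenth problem over $\Q$}, lecture notes,
2007.

\end{thebibliography}

\end{document}
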